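\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gb}{\bar{g}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\rs}{\mathfrak{r}}

\title[Convergence to a noncompact shrinker]{How fast can a Ricci flow converge \\ to a noncompact shrinker?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a normalized Ricci flow on a closed manifold which is of Type I, or has dimension three, cannot approach a shrinking soliton faster than every exponential unless it is covered by the self-similar flow of that soliton. The soliton may be noncompact, and the distance to it need only be measured on one open set along one sequence of times. The same holds at locally Type I points of flows whose curvature blows up at most like $(T-t)^{-2+\epsilon}$. Without any bound on the rate of blow-up, super-exponential convergence at such a point must be doubly exponential.
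\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge 2$. We study solutions on $M\times[0,\infty)$ of the \emph{normalized Ricci flow}
\begin{equation}\label{eq:nrf}
 \frac{\partial g}{\partial t}=-2\Rc(g)+g .
\end{equation}
These correspond to Ricci flows $\tilde g(s)=(1-s)g(-\log(1-s))$ on $[0,1)$, and a rate $e^{-mt}$ for $g$ is a rate $(1-s)^m$ for $\tilde g$. We call $g$ \emph{Type I} if its curvature is bounded on $M\times[0,\infty)$.

The smooth models for $g(t)$ as $t\to\infty$ are \emph{shrinkers}: complete connected $n$-manifolds $(N,\gb)$ with a function $f$ satisfying
\begin{equation}\label{eq:grs}
 \Rc(\gb)+\nabla\nabla f=\tfrac12\gb .
\end{equation}
If $\psi_t$ is the flow of $\nabla f$, then $\psi_t^*\gb$ solves \eqref{eq:nrf}. Our hypotheses will be local on $N$, so we pass to the universal cover and \emph{always take $N$ to be simply connected}. We say that $g$ is \emph{covered by $N$} if there is a covering map $\pi:N\to M$ with $\pi^*g(t)=\psi_t^*\gb$ for all $t\ge0$.

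Kotschwar \cite{K} proved that a solution which converges to a \emph{compact} soliton faster than every exponential is self-similar. Many singularities, beginning with the neckpinch, have noncompact models, and our aim is to extend his theorem to these. For $t\ge1$, define the \emph{curvature scale}
\[
 \rs(x,t)=\sup\big\{r\in(0,1] : |\Rm|\le r^{-2}\text{ on }B_{g(t)}(x,r)\times[t-r^2,t+r^2]\big\}.
\]
Our first result applies to solutions for which
\begin{equation}\label{eq:scale}
 \inf\{\rs(x,t): t\ge1,\ |\Rm|(x,t)\le K\}>0\quad\text{for every }K .
\end{equation}
This places no restriction on how fast the curvature may grow.

\begin{theorem}\label{thm:main}
Let $(N,\gb)$ be a shrinker of bounded curvature, $U\subset N$ a nonempty open set, and $g(t)$ a solution to \eqref{eq:nrf} satisfying \eqref{eq:scale}. Then either $g$ is covered by $N$, or there are $c,m>0$ such that
\begin{equation}\label{eq:lower}
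 \|\phi^*g(t)-\gb\|_{C^2_{\gb}(U)}\ge ce^{-mt}
\end{equation}
for all $t\ge1$ and all smooth maps $\phi:U\to M$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $g$ is of Type I, or if $n=3$, then the conclusion of Theorem \ref{thm:main} holds for every shrinker $(N,\gb)$ and every nonempty open $U\subset N$.
\end{corollary}

Thus every neck singularity of a closed three-dimensional Ricci flow has finite order, unless the flow is a quotient of the shrinking cylinder. If $N$ covers no closed manifold, as for the shrinker of Feldman--Ilmanen--Knopf \cite{FIK}, then \eqref{eq:lower} always holds. The corollary also applies to the K\"ahler--Ricci flow on compact surfaces, whose finite-time singularities are of Type I \cite{CCHZ}.

The form of the dichotomy cannot be improved. The solution $2g_{S^2}+e^t\,dz^2$ on $S^2\times S^1$ is covered by the cylinder but is not self-similar, so coverings must be allowed. The exponent $m$ cannot be bounded in terms of $N$, even for compact $N$ \cite{ChoiLai}.

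Our second result replaces \eqref{eq:scale} by a local hypothesis. Write $B_t(\varrho)=B_{g(t)}(x_0,\varrho)$. We call $x_0\in M$ \emph{locally Type I} if there is $K$ such that, for each $\varrho$, we have $|\Rm|(\cdot,t)\le K$ on $B_t(\varrho)$ for all large $t$. This holds whenever $(M,g(t),x_0)$ converges smoothly to a complete limit of bounded curvature; see \cite{FangLi,LYZ} for convergence theorems at cylindrical and conical singularities.

\begin{theorem}\label{thm:local}
Let $(N,\gb)$ and $U$ be as in Theorem \ref{thm:main}, and let $x_0$ be a locally Type I point of an arbitrary solution to \eqref{eq:nrf}. Suppose there are $\varrho_0>0$, times $t_i\to\infty$, and smooth maps $\phi_i:U\to B_{t_i}(\varrho_0)$ such that
\begin{equation}\label{eq:super}
 \lim_{i\to\infty}e^{mt_i}\|\phi_i^*g(t_i)-\gb\|_{C^2_{\gb}(U)}=0\quad\text{for every }m .
\end{equation}
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for every large $t$, some immersion $\Phi_t:\{f\le ce^t\}\to M$ satisfies $\|\Phi_t^*g(t)-\gb\|_{C^2_{\gb}}\le\exp(-ce^t)$.
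\item[(b)] If $\sup_M|\Rm|(\cdot,t)\le Ce^{\beta t}$ for some $C$ and $\beta\in(0,1)$, then $g$ is covered by $N$.
\end{enumerate}
\end{theorem}

For the unnormalized flow, the bound in (a) is $e^{-c/(1-s)}$, and the hypothesis in (b) is $|\Rm|\le C(1-s)^{-1-\beta}$. One would like to have Theorem \ref{thm:main} with no curvature hypotheses at all. We do not prove this; Section \ref{ssec:remark} explains where the argument stops.

For compact shrinkers much more is known. Under the hypotheses of \cite{K}, the solution is of Type I by the \L{}ojasiewicz argument of Sun--Wang \cite{SunWang} (see \cite[Proposition 5.2]{K}), so Corollary \ref{cor:main} contains the shrinking case of that theorem. We add nothing to its steady and expanding cases. Choi--Lai \cite{ChoiLai} related the exponential rates to eigenvalues, and Li \cite[Theorem 1.6]{Li} has shown that a solution with a smooth compact tangent shrinker is self-similar, or converges at an eigenvalue rate, or converges polynomially in $t$. These results measure the distance on all of a compact model. We know of no earlier lower bound like \eqref{eq:lower} for general Ricci flows near a noncompact model.

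The closest results for noncompact models concern the mean curvature flow. Huang--Zhao \cite{HuangZhao} and Song \cite{Song} exclude super-exponential convergence for \emph{entire} graphs over cylinders and over asymptotically conical shrinkers, and both give counterexamples among graphs over expanding domains. (See also \cite{DHH} for backward uniqueness through conical singularities.) A closed solution is close to a noncompact model only on an expanding domain, so the difficulty is to bring the rest of the solution into the argument.

We do this by comparing $g$ with $\gb$ on the region $\{f<2m(t-t_0)\}$, allowing an error of size $\omega=e^{f/2-m(t-t_0)}$. A linear estimate reproduces this bound up to polynomial factors. We recover those factors at the boundary: there $\omega$ changes over distances much shorter than the curvature scale, and Taylor's theorem makes the error smaller than any prescribed power. The region can therefore be enlarged repeatedly, until $t_0$ reaches a fixed time. We then let $m\to\infty$.

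The linear estimate is in the tradition of Agmon--Nirenberg \cite{AN} and, for Gaussian weights, of \cite{Poon,EV}. The alternation of extension and improvement comes from Colding--Ilmanen--Minicozzi \cite{CIM}, and the weighted divergence-free gauge on noncompact shrinkers from Colding--Minicozzi \cite{CM}. Pseudolocality is used to enlarge a region of comparison in those works, and related arguments appear in \cite{FangLi,BL}.

\section{Shrinkers and the curvature scale}

Let $(N,\gb,f)$ be a shrinker with $K_0=\sup_N|\Rm|<\infty$. Norms and derivatives on $N$ refer to $\gb$, and we write $|V|_j=\sum_{i\le j}|\nabla^iV|$ and $\Delta_f=\Delta-\nabla_{\nabla f}$. We normalize $f$ so that $R+|\nabla f|^2=f$. Since $R\ge0$ \cite{Chen}, Shi's estimates \cite{Shi} and \eqref{eq:grs} give
\begin{equation}\label{eq:fbounds}
 f-C\le|\nabla f|^2\le f,\qquad \Delta_ff=\tfrac n2-f,\qquad |\nabla^j\Rm|+|\nabla^{j+2}f|\le C_j .
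\end{equation}
By \cite{CaoZhou}, $f$ has a minimum point $o_*$, and
\begin{equation}\label{eq:growth}
 \big|2\sqrt f-d(o_*,\cdot)\big|\le C,\qquad \operatorname{Vol}\{f\le\lambda\}\le C(1+\lambda)^{n/2}.
\end{equation}
Along a unit-speed minimizing geodesic $\gamma$ from $o_*$, the second variation formula gives $(f\circ\gamma)'(s)\ge s/2-C$. So, for large $\lambda$, the set $\{f\le\lambda\}$ contains every minimizing geodesic from $o_*$ to any of its points. Finally, $\gb$ and $f$ are real-analytic in harmonic coordinates \cite{Ivey}.

A solution to \eqref{eq:nrf} is uniformly noncollapsed at scales below one \cite[\S4]{Perelman}. Together with Shi's local estimates, this shows that if $\rs(x,t)\ge r$, then $g(t)$-normal coordinates exist on $B_{g(t)}(x,cr)$, and in them
\begin{equation}\label{eq:coords}
 |\partial^i\partial_t^jg|\le C_{ij}r^{-i-2j}\quad\text{at all times within }cr^2\text{ of }t .
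\end{equation}

\begin{lemma}\label{lem:three}
Condition \eqref{eq:scale} holds if $g$ is of Type I or $n=3$.
\end{lemma}
\begin{proof}
The first case is clear. If $n=3$, the Hamilton--Ivey estimate gives $|\Rm|\le C(|R|+1)$. By Perelman's canonical neighborhood theorem (\cite[\S12]{Perelman}, \cite{KL}), there is $C$ such that $|\nabla R|\le CR^{3/2}$ and $|\partial_tR|\le CR^2$ wherever $R\ge C$. Also $R$ is bounded below. Integrating the two inequalities, first in space and then in time, gives \eqref{eq:scale}.
\end{proof}

We next show that closeness on $U$ implies closeness everywhere, without a rate. We use the fact that two complete Ricci flows of bounded curvature which agree at one time agree at all later \cite{ChenZhu} and all earlier \cite{KBU} times.

\begin{lemma}\label{lem:compact}
Let $o\in U$, $t_i\ge1$, and $\epsilon_i=\|\phi_i^*g(t_i)-\gb\|_{C^2(U)}\to0$. Assume that \eqref{eq:scale} holds, or that the $t_i$ are bounded, or that we are in the setting of Theorem \ref{thm:local}. After passing to a subsequence, the following hold.
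\begin{enumerate}
\item[(a)] For some small $r_1>0$ there are embeddings $\hat\phi_i:B(o,2r_1)\to M$ such that $\hat\phi_i(o)=\phi_i(o)$ and $\|\hat\phi_i^*g(t_i)-\gb\|_{C^j}\le C_j\epsilon_i^{1/2}$ for all $j$.
\item[(b)] If the $t_i$ are bounded, then $g$ is covered by $N$.
\item[(c)] If $t_i\to\infty$, there are maps $\pi_i$ into $M$, defined on an exhaustion of $N$, such that $\pi_i^*g(t_i+s)\to\psi_s^*\gb$ locally smoothly on $N\times(-\infty,0]$ and $d_{g(t_i)}(\pi_i,\hat\phi_i)\to0$ uniformly on $B(o,r_1)$. Moreover, $\operatorname{inj}(N)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case $\rs(\phi_i(o),t_i)$ is bounded below. Let $G_i=\phi_i^*g(t_i)$ and
\[
 \hat\phi_i=\exp^{g(t_i)}_{\phi_i(o)}\circ\, d\phi_i\circ\exp_o^{-1}=\phi_i\circ\exp_o^{G_i}\circ\exp_o^{-1}.
\]
By \eqref{eq:coords}, for small $r_1$ this is an embedding and $\hat\phi_i^*g(t_i)$ is bounded in every $C^j$. The Christoffel symbols of $G_i$ and $\gb$ differ by $O(\epsilon_i)$ in $C^1$, so $\exp_o^{G_i}\circ\exp_o^{-1}$ is within $C\epsilon_i$ of the identity in $C^1$. Hence $|\hat\phi_i^*g(t_i)-\gb|\le C\epsilon_i$, and (a) follows by interpolation.

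For the rest we assume \eqref{eq:scale}; in the other two cases the curvature bounds we need are immediate. Let $r$ be the infimum in \eqref{eq:scale} for $K=K_0+1$. Suppose that $|\Rm|\le K_0+1$ on $B_{g(t_i)}(\phi_i(o),\varrho)$ for large $i$, as is true for small $\varrho$. Then a subsequence of the flows converges on the balls of radius $\varrho+r/2$, for times near $t_i$. The central time-slice of the limit is real-analytic \cite{KBando}, and an open subset of it is isometric to an open subset of $N$. An isometry into a complete analytic manifold can be continued along every path \cite[Ch.~VI, \S6]{KN}, so this slice has $|\Rm|\le K_0$ everywhere. We may therefore replace $\varrho$ by $\varrho+r/4$.

A diagonal argument now gives a complete, analytic, noncollapsed limit $M_\infty$ of $(M,g(t_i),\phi_i(o))$. Since $N$ is simply connected, the limit of the $\hat\phi_i$ continues to a local isometry $\pi:N\to M_\infty$, which is a covering. In particular $\operatorname{inj}(N)>0$. If the $t_i$ converge, then $M_\infty$ is a time-slice of $g$, and (b) follows from forward and backward uniqueness.

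If $t_i\to\infty$, then by \eqref{eq:scale} the flows $g(t_i+s)$ subconverge, for $s\in(-r^2,0]$, to a complete solution of bounded curvature. By backward uniqueness its lift to $N$ is $\psi_s^*\gb$. Thus it has $|\Rm|\le K_0$ at $s=-r^2/2$, and we may repeat the step. Composing $\pi$ with the maps realizing the convergence gives (c).
\end{proof}

\section{Some preliminaries on the linearized flow}

We write $\|\cdot\|$ for the norm of $L^2=L^2(e^{-f}dV_{\gb})$, and $H^1$ for the corresponding Sobolev space. On symmetric two-tensors and vector fields, set
\[
 Lh=\Delta_fh+2\Rm(h),\qquad \Dc h=\dv h-\tfrac12\nabla\operatorname{tr}h,\qquad AY=\Delta_fY+\tfrac12Y,
\]
with the sign convention $\Rm(\gb)=\Rc$.

\subsection{Evolution equations in a moving gauge}
Let $\Fc(G)=-2\Rc(G)+G-\Lc_{\nabla f}G$, where the vector field $\nabla f$ is held fixed. Then $\Fc(\gb)=0$. By \eqref{eq:grs} and the variation formula for the Ricci tensor, the linearization at $\gb$ is $\Fc'h=Lh-\Lc_{\Dc h}\gb$. Differentiating $\Fc(\varphi^*\gb)=\varphi^*\Lc_{\nabla f}\gb-\Lc_{\nabla f}\varphi^*\gb$ in $\varphi$ gives $\Fc'\Lc_Y\gb=\Lc_{[Y,\nabla f]}\gb$. Since $\Dc\Lc_Y\gb=\Delta Y+\Rc(Y)$, we obtain
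\begin{equation}\label{eq:comm}
 AY=\Dc\Lc_Y\gb+[Y,\nabla f],\qquad L\Lc_Y\gb=\Lc_{AY}\gb .
\end{equation}

Let $\Phi$ map a domain in $N\times\RR$ to $M$, with each $\Phi_t=\Phi(\cdot,t)$ an immersion. With $D=\partial_t+\nabla f$, define $h$, $X$, and $W$ by
\[
 h=\Phi_t^*g(t)-\gb,\qquad d\Phi_t(X)=D\Phi,\qquad W=X-\Dc h .
\]
Then $G=\gb+h$ satisfies $\partial_tG=\Fc(G)+\Lc_XG$. Hence
\begin{equation}\label{eq:hev}
 (\partial_t-L)h=\Lc_W\gb+\Qc,\qquad |\Qc|_j\le C_j\big(|h|_{j+2}+|X|_{j+1}\big)^2,
\end{equation}
provided the right side of the inequality is small.

Now replace $\Phi$ by $\Phi'_t=\Phi_t\circ E$, where $E(x)=\exp_xY(x,t)$. The new quantities are
\[
 h'=E^*G-\gb,\qquad X'=E^*X+\nabla f-E^*\nabla f+(dE)^{-1}\partial_tE .
\]
Suppose that $\Lambda\ge1$, that $f(x)\le2\Lambda$, and that $|Y|_3+|\partial_tY|_3+|h|_3+|X|_3\le\eta\le c\Lambda^{-1/2}$ on $B(x,\Lambda^{-1/2})$. Expanding to first order and using \eqref{eq:comm}, we find that at $x$
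\begin{equation}\label{eq:regauge}
 |h'-h-\Lc_Y\gb|_2+\big|X'-W-(\partial_t-A)Y-\Dc(h+\Lc_Y\gb)\big|_1\le C\Lambda^{1/2}\eta^2 .
\end{equation}

\subsection{Splitting off the gauge directions}
Multiplying $\Delta_ff=n/2-f$ by $|V|^2$ and integrating by parts gives
\begin{equation}\label{eq:hardy}
 \|\sqrt f\,V\|^2\le n\|V\|^2+4\|\nabla V\|^2 .
\end{equation}
So $H^1$ embeds compactly in $L^2$. The operators $L$ and $A$ are essentially self-adjoint on compactly supported sections, and have discrete spectrum.

Fix $c_0$ with $c_0-L\ge1$ and $c_0-A\ge1$, and put $J=n+2$. Let $\|V\|_*=\|(c_0-L)^JV\|$, with $A$ in place of $L$ if $V$ is a vector field. On a ball of radius $\Lambda^{-1/2}$ about a point where $f\le2\Lambda$, the weight $e^{-f}$ varies by a bounded factor, and $\Lambda^{-1}L$ and $\Lambda^{-1}A$ have bounded coefficients after rescaling. Interior elliptic estimates on such balls give
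\begin{equation}\label{eq:pointwise}
 |V|_3\le C\Lambda^{n+1}e^{f/2}\|V\|_*\quad\text{on }\{f\le2\Lambda\},\quad\Lambda\ge1 .
\end{equation}

Every vector field $Z$ satisfies an identity of the form
\begin{equation}\label{eq:prolong}
 \nabla_i\nabla_jZ_k=(\Rm*Z)_{ijk}+\tfrac12(\nabla_iw_{jk}+\nabla_jw_{ik}-\nabla_kw_{ij}),\qquad w=\Lc_Z\gb .
\end{equation}
Integrating it along geodesics shows that Killing fields grow at most exponentially in the distance. Hence the finite-dimensional space $\Kc$ of Killing fields lies in $H^1$, and
\begin{equation}\label{eq:killing}
 |\xi|_j\le C_je^{f/4}\|\xi\|\quad\text{for }\xi\in\Kc .
\end{equation}
The following facts are essentially in \cite{CM}.

\begin{lemma}\label{lem:split}
The space $\Gc=\{\Lc_Y\gb:Y\in H^1\}$ is closed in $L^2$. The orthogonal projections $\Pi$ onto $\Gc^\perp$ and $\Pi_\Kc$ onto $\Kc$ commute with $L$ and $A$, respectively. There is a bounded operator $I:L^2\to H^1\cap\Kc^\perp$ with $\Lc_{Iv}\gb=v-\Pi v$, and $ILv=AIv$ on the domain of $L$.
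\end{lemma}
\begin{proof}
Write $\dv_f=e^f\dv e^{-f}$. Integration by parts and \eqref{eq:grs} give
\[
 \tfrac12\|\Lc_Y\gb\|^2=\|\nabla Y\|^2+\|\dv_fY\|^2-\tfrac12\|Y\|^2 .
\]
By the compactness of $H^1\subset L^2$, it follows that $\|Y\|_{H^1}\le C\|\Lc_Y\gb\|$ for $Y\perp\Kc$. So $\Gc$ is closed, and $I$ is well defined and bounded. By \eqref{eq:comm}, the map $Y\mapsto\Lc_Y\gb$ sends each eigenspace of $A$ into the eigenspace of $L$ with the same eigenvalue. Eigenfield expansions converge in $H^1$. Hence $\Kc$ is spanned by eigenfields, $\Gc$ is the closed span of eigentensors, and $I$ sends each eigenspace of $L$ into the corresponding eigenspace of $A$. The remaining claims follow.
\end{proof}

\subsection{Observing the low modes on a ball}
Let $U=B(o,r_1)$ be a ball with $2r_1<\operatorname{inj}(o)$. Let $V_\lambda\subset\Gc^\perp$ be the span of those eigentensors of $-L$ in $\Gc^\perp$ whose eigenvalue is at most $\lambda$.

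\begin{lemma}\label{lem:observe}
For each $\lambda$ there is $C(\lambda)$ such that, for every $v\in V_\lambda$ and every smooth vector field $Z$ on $\overline U$,
\[
 \|v\|_*+\min_{\xi\in\Kc}\|Z+\xi\|_{C^0(U)}\le C(\lambda)\|v-\Lc_Z\gb\|_{C^1(U)} .
\]
\end{lemma}
\begin{proof}
Otherwise there are $v_i$ and $Z_i$ for which the left side equals one, the minimum is attained at $\xi=0$, and $\|v_i-\Lc_{Z_i}\gb\|_{C^1(U)}\to0$. By \eqref{eq:prolong}, the $Z_i$ are bounded in $C^2(U)$. In the limit we obtain $v\in V_\lambda$ and $Z$ with $\Lc_Z\gb=v$ on $U$, for which the left side is still one. It suffices to show that $v=0$ and that $Z$ extends to a Killing field.

The tensor $v$ is analytic by elliptic regularity. Equation \eqref{eq:prolong} with $w=v$ says that $(Z,\nabla Z,1)$ is parallel on $U$ for an analytic linear connection on $TN\oplus\operatorname{End}(TN)\oplus\RR$. On a simply connected manifold, a local parallel section of an analytic connection extends globally (\cite[Ch.~II, \S10]{KN}; compare \cite{Nomizu}). So $Z$ extends analytically to $N$, and $\Lc_Z\gb=v$ everywhere.

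We claim that $Z\in H^1$. Let $v'$ be an eigentensor and $\zeta=e^{\min\{f,j\}/4}$. Pairing the eigenvalue equation with $\zeta^2v'$ gives
\[
 \|\nabla(\zeta v')\|^2\le C\|\zeta v'\|^2+\tfrac1{16}\|\sqrt f\,\zeta v'\|^2 .
\]
With \eqref{eq:hardy} this yields $\|\sqrt f\,\zeta v'\|\le C\|\zeta v'\|$, and so $\|\zeta v'\|\le C\|v'\|$ uniformly in $j$. Thus $e^{f/4}v'\in L^2$, and interior estimates give $|v|_1\le C(1+f)^Ce^{f/4}$. Integrating \eqref{eq:prolong} along minimizing geodesics from $o_*$, we get $|Z|_1\le Ce^{C\sqrt f+f/4}$, which proves the claim. Therefore $v\in\Gc\cap\Gc^\perp=0$ and $Z\in\Kc$.
\end{proof}

\section{Improving a comparison map}\label{sec:improve}

In this section we assume $\operatorname{inj}(N)>0$, keep the ball $U=B(o,r_1)$, and fix $\alpha\in(0,1/2)$. Put $p=n+3$ and $k=2J+2$. Given $m$ and times $2\le t_0\le t_1-3$, define
\[
 \ell(t)=m(t-t_0),\qquad \Lambda(t)=\ell(t)+2m,\qquad \omega=e^{f/2-\ell},
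\]
\[
 \Omega_j=\{(x,t)\in N\times[t_0,t_1]:\omega\le\Lambda^{-j}\}.
\]
Note that $f\le2\Lambda$ on $\Omega_0$.

Let $\phi:B(o,2r_1)\to M$ be an embedding, and let $q$ be a large integer to be chosen. An \emph{$(m,t_0)$-comparison map} is a smooth map $\Phi:\Omega_q\to M$, with each $\Phi_t$ an immersion, such that
\begin{equation}\label{eq:state}
 |h|_2+|X|_1\le\Lambda^p\omega\ \text{ on }\Omega_q,\qquad d_{g(t_1)}(\Phi_{t_1},\phi)\le\Lambda^p\omega\ \text{ on }U\times\{t_1\}.
\end{equation}

\begin{proposition}\label{prop:step}
There are $q=q(n)$, a constant $m_0$, and a nondecreasing function $T_0(m)\ge3$ with the following property. Suppose that
\begin{equation}\label{eq:admissible}
 m\ge m_0,\qquad T=t_1-t_0\ge T_0(m),\qquad \|\phi^*g(t_1)-\gb\|_{C^k}\le e^{-(m+1)T},
\end{equation}
and that $\Phi$ is an $(m,t_0)$-comparison map satisfying
\begin{equation}\label{eq:room}
 \rs(\Phi(x,t),t)\ge\Lambda^{-\alpha}\quad\text{for all }(x,t)\in\Omega_{q+1}.
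\end{equation}
Then an $(m',t_0')$-comparison map exists whenever $|m'-m|+|t_0'-t_0|\le(10mt_1)^{-1}$.
\end{proposition}

The order in which constants are chosen matters. The letter $b$ denotes a number depending only on $n$, and \emph{not on $q$}, which may increase finitely many times. At the end we fix an integer $q\ge2b+10$. The constants $C$ and $c$ may depend on $q$, $\alpha$, $N$, $U$, and $g$, but not on $m$, $t_0$, $t_1$, $\phi$, or $\Phi$. We choose $m_0$ last. Since $\Lambda\ge m$, any such constant is then absorbed by a factor of $\Lambda$.

\subsection{Smoothing and extending the map}
Set $\tilde\omega=\min\{\omega,\Lambda^{-q}\}$. The next lemma extends the map to a larger region and regains derivatives. Its main point is that the error remains of size $\Lambda^{b-q}$ all the way out to $\omega=1$.

\begin{lemma}\label{lem:extend}
Under the hypotheses of Proposition \ref{prop:step}, there is a map $\tilde\Phi:\Omega_0\to M$ for which
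\begin{equation}\label{eq:extended}
 |\tilde h|\le\Lambda^b\tilde\omega,\qquad |\tilde h|_k+|\tilde X|_k\le\Lambda^b\tilde\omega^{3/4}\quad\text{on }\Omega_0,
\end{equation}
and $d_{g(t_1)}(\tilde\Phi_{t_1},\phi)\le\Lambda^b\omega$ on $U\times\{t_1\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: Coordinates.}
Give $N\times[t_0-1,t_1]$ the metric $\Lambda\gb+\Lambda^2dt^2$, and denote its balls by $Q(a,\lambda)$. Near $a=(x,s)\in\Omega_0$ we use the coordinates
\[
 z=\big(\Lambda(s)^{1/2}\exp_x^{-1}(y),\ \Lambda(s)(t-s)\big),\qquad |z|\le(\log\Lambda)^2 .
\]
There, up to errors which tend to zero as $m\to\infty$, the metric is Euclidean and $\Lambda/\Lambda(s)=1$. By \eqref{eq:fbounds}, $\log\omega$ is, up to such an error, an affine function of $z$ with bounded slope.

Let $\gamma=1/2-\alpha$. Call a function $F$ of $z$ \emph{tame} if $|\partial_z^jF|\le C_j\Lambda^{-\gamma(j-1)}$ for all $j\ge1$. Suppose $F$ is tame and $|F|\le\epsilon\le1$ on $Q(a,1)$, a set which contains a half-ball about $a$. Interpolation gives
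\begin{equation}\label{eq:interp}
 |\partial_z^jF(a)|\le C\epsilon^{3/4}\quad\text{for }j\le k+1 .
\end{equation}
Moreover, the Taylor polynomial of $F$ of degree $i-1$ is bounded on $Q(a,1)$ by $\epsilon+C_i\Lambda^{-\gamma(i-1)}$. Its coefficients obey the same bound up to a factor $C_i$. Hence, for every $i$ and $1\le\lambda\le C\log\Lambda$,
\begin{equation}\label{eq:taylor}
 |F|\le C_i\lambda^i\big(\epsilon+\Lambda^{-\gamma(i-1)}\big)\quad\text{on }Q(a,\lambda).
\end{equation}

\emph{Step 2: Local maps.}
For $a=(x,s)\in\Omega_{q+1}$, define
\[
 \Psi^a(y,t)=\exp^{g(s)}_{\Phi(a)}\big(d\Phi_s(\exp_x^{-1}\psi_{s-t}(y))\big).
\]
Then $D\Psi^a=0$. On $M$ we use $g(s)$-normal coordinates at $\Phi(a)$, magnified by $\Lambda(s)^{1/2}$. By \eqref{eq:room}, \eqref{eq:coords}, and \eqref{eq:fbounds}, the components of $\Psi^a$, of its spatial derivative, and of $(\Psi_t^a)^*g(t)-\gb$ are tame. So are the changes of coordinates between base points at distance at most $C\log\Lambda$. The constants do not involve higher derivatives of $\Phi$.

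Let $\epsilon=\Lambda^p\omega(a)$. Any ball of bounded radius about $a$ lies in $\Omega_q$, and on it $|h|_2+|X|_1\le C\epsilon$. The map $\Phi_s$ is a local isometry for $\gb+h$, whose exponential map at $x$ is within $C\epsilon$ of that of $\gb$ in $C^1$. Also $\Phi$ is constant along the integral curves of $D-X$, whose flow is within $C\epsilon$ of that of $D$ in the spatial $C^1$ norm. Therefore $\Psi^a_t=\Phi_t\circ\sigma_t$ on $Q(a,10)$, with $\sigma_t$ within $C\epsilon$ of the identity in $C^1$. The second derivatives of $\Phi_t$ are bounded, since it is an isometry between metrics bounded in $C^1$. Writing $j^1$ for the spatial one-jet in our coordinates, we conclude that
\begin{equation}\label{eq:localmaps}
 |(\Psi^a_t)^*g(t)-\gb|+|j^1\Psi^a_t-j^1\Phi_t|\le C\Lambda^p\omega(a)\quad\text{on }Q(a,10).
\end{equation}

\emph{Step 3: Reaching the boundary.}
To each $a=(x,s)\in\Omega_0$ we assign a point $a'\in\Omega_{q+2}$ at distance at most $C\log\Lambda$, taking $a'=a$ if $a\in\Omega_{q+2}$. Suppose $a\notin\Omega_{q+2}$. If $s\le t_0+1$, then $\log\omega$ has slope $-m/\Lambda\le-1/3$ in the time coordinate, and we move forward in time. If $s\ge t_0+1$, then $f(x)\ge2\ell-2(q+2)\log\Lambda\ge\Lambda/2$. The spatial slope of $\log\omega$ is then at least $1/4$, and we move in the direction $-\nabla f(x)$.

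We claim that if $a_1,a_2\in\Omega_0$ are at distance at most $5$, then
\begin{equation}\label{eq:compatible}
 |(\Psi^{a_1'}_t)^*g(t)-\gb|+|j^1\Psi_t^{a_1'}-j^1\Psi_t^{a_2'}|\le\Lambda^{p+1}\tilde\omega(a_1)\quad\text{on }Q(a_1,4).
\end{equation}
If both points lie in $\Omega_{q+2}$, this follows from \eqref{eq:localmaps}. Otherwise $\tilde\omega(a_1)\ge c\Lambda^{-q-2}$. As $\log\omega$ is almost affine, the coordinate segment from $a_1'$ to $a_2'$ lies in $\{\omega\le2\Lambda^{-q-2}\}$, and so in $\Omega_{q+1}$. Divide it into at most $C\log\Lambda$ pieces of length at most one. By \eqref{eq:localmaps}, the one-jets of the maps at consecutive division points differ by at most $C\Lambda^{p-q-2}$ on a unit ball. Apply \eqref{eq:taylor} with a fixed $i$ such that $\gamma(i-1)\ge q+2$. It shows that they differ by at most $C(\log\Lambda)^i\Lambda^{p-q-2}$ on $Q(a_1,4)$. The same argument applies to $(\Psi_t^{a_1'})^*g(t)-\gb$. Summing over the pieces gives \eqref{eq:compatible}.

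\emph{Step 4: Patching.}
Choose a maximal $1$-separated set $\{a_j\}\subset\Omega_0$, and a partition of unity $\{\chi_j\}$ on $\Omega_0$ with $\chi_j$ supported in $Q(a_j,2)$. The overlap and the $z$-derivatives of the $\chi_j$ may be taken bounded. Let $\tilde\Phi(y,t)$ be the $g(t)$-center of mass \cite{Karcher} of the points $\Psi^{a_j'}(y,t)$ with weights $\chi_j(y,t)$. That is, it is the nearby point $w$ with $\sum_j\chi_j\exp_w^{-1}\Psi^{a_j'}=0$.

By the implicit function theorem, on $Q(a_l,1)$ the difference $\tilde\Phi-\Psi^{a_l'}$ is a smooth function of $z$, the $\chi_j$, and the differences $\Psi^{a_j'}-\Psi^{a_l'}$. This function has bounded derivatives and vanishes when the differences do. By \eqref{eq:compatible} and \eqref{eq:interp}, $\tilde\Phi-\Psi^{a_l'}$ is thus at most $C\Lambda^{p+1}\tilde\omega$ in the spatial $C^1$ norm, and at most $C\Lambda^{p+1}\tilde\omega^{3/4}$ in the space-time $C^{k+1}$ norm. The latter bound also holds for $(\Psi^{a_l'}_t)^*g(t)-\gb$ in $C^k$, and $D\Psi^{a_l'}=0$. Returning to the original scale costs at most $C\Lambda^{k+1}$, which proves \eqref{eq:extended}. Finally, $U\times\{t_1\}$ lies well inside $\Omega_{q+2}$, so the last assertion follows from \eqref{eq:localmaps} and \eqref{eq:state}.
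\end{proof}

\subsection{Correcting the gauge}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Replace $\Phi$ by the map of Lemma \ref{lem:extend}, and drop the tildes from $\Phi$, $h$, and $X$.

\emph{Step 1: Cutting off.}
Let $\chi$ be a fixed smooth function of $\log\omega$, equal to one where $\omega\le e^{-2}$ and to zero where $\omega\ge e^{-1}$. Then $\chi h$ and $\chi W$ extend by zero to $N\times[t_0,t_1]$ and vanish near $t=t_0$. By \eqref{eq:hev},
\[
 (\partial_t-L)(\chi h)=\Lc_{\chi W}\gb+\Ec,
\]
where $\Ec-\chi\Qc$ consists of terms containing a derivative of $\chi$. By \eqref{eq:extended}, $|\chi\Qc|_{2J}\le\Lambda^b\tilde\omega^{3/2}\le\Lambda^{b-q/2}\omega$. The other terms are bounded in the same norm by $\Lambda^{b-3q/4}$, and they vanish unless $\omega\ge e^{-2}$. Thus $|\Ec|_{2J}\le\Lambda^{b-q/2}\omega$. Since $\omega^2e^{-f}=e^{-2\ell}$, \eqref{eq:growth} and \eqref{eq:extended} give
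\begin{equation}\label{eq:errors}
 \|\Ec\|_*\le\Lambda^{b-q/2}e^{-\ell}\le\Lambda^{-2}e^{-\ell},\qquad \|\chi h\|\le\Lambda^be^{-\ell},\qquad \|\chi W\|\le\Lambda^be^{-3\ell/4}.
\end{equation}

Put $Y_0=-I(\chi h)$ and $u=\Pi(\chi h)=\chi h+\Lc_{Y_0}\gb$. These are smooth in space and time, and Lemma \ref{lem:split} gives
\begin{equation}\label{eq:projected}
 (\partial_t-L)u=\Pi\Ec,\qquad (\partial_t-A)Y_0=-(1-\Pi_\Kc)(\chi W)-I\Ec .
\end{equation}
We have $\|Y_0\|\le\Lambda^be^{-\ell}$. Since $\dv_fu=0$, the field $Y_0$ solves the elliptic system $\dv_f\Lc_{Y_0}\gb=-\dv_f(\chi h)$. Interior estimates on balls of radius $\Lambda^{-1/2}$ yield
\begin{equation}\label{eq:Y0}
 |Y_0|_5\le\Lambda^b\omega^{3/4}\quad\text{on }\Omega_0 .
\end{equation}

\emph{Step 2: The final time.}
In this step $\ell$ and $\Lambda$ are evaluated at $t_1$. Let $v$ be the component of $u(t_1)$ in $V_{m+1}$. Since $u(t_0)=0$, Duhamel's formula and \eqref{eq:errors} give
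\[
 \|u(t_1)-v\|_*\le e^{-\ell}\int_{t_0}^{t_1}e^{-(t_1-s)}\Lambda(s)^{-2}\,ds\le CT^{-1}e^{-\ell}.
\]
By \eqref{eq:pointwise}, used with a fixed value of its parameter, the same bound holds in $C^1(U)$.

On a neighborhood of $\overline U$, write $\phi^{-1}\circ\Phi_{t_1}(x)=\exp_xZ(x)$. Then $\|Z\|_{C^0(U)}\le\Lambda^be^{-\ell}$. The map $\phi^{-1}\circ\Phi_{t_1}$ is an isometry between two metrics which are $C^k$-close to $\gb$, so $Z$ is bounded in $C^8$. By interpolation, $\|Z\|_{C^2(U)}\le\Lambda^be^{-3\ell/4}$. Using \eqref{eq:admissible}, we obtain
\[
 \|h(t_1)-\Lc_Z\gb\|_{C^1(U)}\le\Lambda^be^{-3\ell/2}+Ce^{-(m+1)T}\le CT^{-1}e^{-\ell}.
\]
Since $\chi=1$ on $U\times\{t_1\}$, it follows that $\|v-\Lc_{Z+Y_0}\gb\|_{C^1(U)}\le CT^{-1}e^{-\ell}$. We choose $T_0(m)$ to exceed the product of this $C$ and the constant $C(m+1)$ of Lemma \ref{lem:observe}. That lemma then gives $\xi_1\in\Kc$ with
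\begin{equation}\label{eq:final}
 \|v\|_*+\|Z+Y_0(t_1)+\xi_1\|_{C^0(U)}\le e^{-\ell}.
\end{equation}
By \eqref{eq:Y0}, $\|\xi_1\|\le C\|\xi_1\|_{C^0(U)}\le\Lambda^be^{-3\ell/4}$.

\emph{Step 3: Earlier times.}
Split $u=u_++u_-$ according to whether the eigenvalue of $-L$ is greater than $m$ or at most $m$. We integrate \eqref{eq:projected} forward from $t_0$ for $u_+$, and backward from $t_1$ for $u_-$:
\begin{align*}
 \|u_+(t)\|_*&\le\int_{t_0}^te^{-m(t-s)}\|\Ec(s)\|_*\,ds,\\
 \|u_-(t)\|_*&\le e^{m(t_1-t)}\|v\|_*+\int_t^{t_1}e^{m(s-t)}\|\Ec(s)\|_*\,ds .
\end{align*}
As $\int_{t_0}^\infty\Lambda^{-2}\,dt\le1$, \eqref{eq:errors} and \eqref{eq:final} imply that $\|u(t)\|_*\le2e^{-\ell(t)}$.

Let $\xi(t)\in\Kc$ solve $(\partial_t-A)\xi=-\Pi_\Kc(\chi W)$ with $\xi(t_1)=\xi_1$. The operator $A$ is bounded on $\Kc$, and $\Lambda(s)\le e^{s-t}\Lambda(t)$ for $s\ge t$. Since $m$ is large, it follows that $\|\xi(t)\|\le\Lambda(t)^be^{-3\ell(t)/4}$. By \eqref{eq:killing}, $|\xi|_5\le\Lambda^b\omega^{3/4}$.

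Set $Y=Y_0+\xi$ and $W'=\chi W+(\partial_t-A)Y$. By \eqref{eq:projected}, $W'=-I\Ec$, so $\|W'\|_*\le Ce^{-\ell}$. Now \eqref{eq:pointwise} gives
\begin{equation}\label{eq:gain}
 |u|_3+|W'|_3\le C\Lambda^{n+1}\omega\quad\text{on }\Omega_0 ,
\end{equation}
with an exponent that does not involve $b$. From $\partial_tY=AY+W'-\chi W$ we also get $|Y|_3+|\partial_tY|_3\le\Lambda^b\omega^{3/4}$ on $\Omega_0$.

\emph{Step 4: The new map.}
On $\Omega_{q-1}$, define $\Phi'(x,t)=\Phi(\exp_xY(x,t),t)$. Here $\chi=1$, so \eqref{eq:regauge} gives
\[
 |h'-u|_2+|X'-W'-\Dc u|_1\le\Lambda^b\omega^{3/2}\le\omega .
\]
With \eqref{eq:gain}, this shows that $|h'|_2+|X'|_1\le\Lambda^{p-1}\omega$ on $\Omega_{q-1}$. On $U\times\{t_1\}$, Taylor's theorem gives
\[
 \phi^{-1}\circ\Phi'_{t_1}(x)=\exp_x\big(Z+Y+O(\Lambda^be^{-3\ell/2})\big),
\]
and so $d_{g(t_1)}(\Phi'_{t_1},\phi)\le Ce^{-\ell}\le\Lambda^{p-1}\omega$ by \eqref{eq:final}.

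We have gained a factor of $\Lambda$ in both the domain and the bounds of \eqref{eq:state}. Passing from $(m,t_0)$ to $(m',t_0')$ changes $\ell$ by at most one, and $\Lambda$ by a factor of at most two. So $\Phi'$ restricts to an $(m',t_0')$-comparison map.
\end{proof}

\section{Lower bounds for the distance to the shrinker}

Both theorems begin in the same way. Suppose $t_i\to\infty$ and \eqref{eq:super} holds. We pass to the subsequence of Lemma \ref{lem:compact}, shrink $U$ to $B(o,r_1)$, and apply Section \ref{sec:improve} with $t_1$ equal to a late term $t_i$ of the sequence and $\phi=\hat\phi_i$. Say that $(m,t_0)$ is \emph{attained} if an $(m,t_0)$-comparison map exists for all large $i$.

Fix $m\ge m_0$. For large $i$, the last inequality in \eqref{eq:admissible} holds for every $t_0\ge2$, by Lemma \ref{lem:compact}(a). Consider the map $\Phi(x,t)=\pi_i(\psi_{t_i-t}(x))$ with $t_0=t_i-T_0(m)$. It has $X=0$, and $h\to0$ as $i\to\infty$. Up to a translation in time, $\Omega_q$ is a fixed compact set, on which $\Lambda^p\omega$ is bounded below. Hence
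\begin{equation}\label{eq:start}
 \text{an $(m,t_i-T_0(m))$-comparison map exists for all large $i$.}
\end{equation}
The step size in Proposition \ref{prop:step} is uniform for fixed $i$ and bounded $m$. So we may move $(m,t_0)$ along any segment in finitely many steps, provided \eqref{eq:admissible} holds and all comparison maps along it satisfy \eqref{eq:room}.

If $(m,t_0)$ is attained and $t_0+1\le t\le t_0+2$, then \eqref{eq:state} gives
\begin{equation}\label{eq:slice}
 |\Phi_t^*g(t)-\gb|_2\le(4m)^pe^{-m/2}\le e^{-m/4}\quad\text{on }\{f\le m\}.
\end{equation}
In particular, \emph{if $(m,t_0)$ is attained for one $t_0$ and all large $m$, then $g$ is covered by $N$}, by Lemma \ref{lem:compact}(b).

\subsection{Solutions with controlled curvature scale}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose \eqref{eq:lower} fails for all $c$ and $m$. Then there are $t_i\ge1$ and $\phi_i$ with $\|\phi_i^*g(t_i)-\gb\|_{C^2(U)}\le i^{-1}e^{-it_i}$. If the $t_i$ have a bounded subsequence, Lemma \ref{lem:compact}(b) applies. Otherwise $t_i\to\infty$ and \eqref{eq:super} holds.

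Take $\alpha=1/4$. By \eqref{eq:state}, $|\Rm|\le K_0+1$ on the image of any comparison map. By \eqref{eq:scale}, every comparison map therefore satisfies \eqref{eq:room} once $m_0$ is large. For each $m\ge m_0$, we start from \eqref{eq:start} and decrease $t_0$ to $2$. Thus $(m,2)$ is attained for all $m\ge m_0$, and $g$ is covered by $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Lemma \ref{lem:three}, we need only check that $N$ has bounded curvature when \eqref{eq:lower} fails. Every three-dimensional shrinker has bounded curvature \cite{CCZ}. If $g$ is of Type I, take $t_i$ and $\phi_i$ as above. Then $(M,g(t_i),\phi_i(o))$ subconverges to a complete analytic manifold of bounded curvature which shares an open set with $N$. By analytic continuation, $N$ is locally isometric to it everywhere.
\end{proof}

\subsection{Locally Type I points}
In the setting of Theorem \ref{thm:local}, we must obtain \eqref{eq:room} from the comparison maps themselves. The hypothesis on $x_0$ gives $c_1>0$ such that, for each $\varrho$, we have $\rs\ge c_1$ on $B_t(\varrho)$ for all large $t$. We use two results of Perelman, in normalized form.
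\begin{enumerate}
\item[(P1)] \cite[Lemma 8.3(b)]{Perelman}. If $|\Rm|(\cdot,t)\le K$ on the $g(t)$-balls of radius $r$ about $x$ and $y$, then $\frac{d}{dt}d_{g(t)}(x,y)\ge\frac12d_{g(t)}(x,y)-C(n,K,r)$, in the sense of forward difference quotients.
\item[(P2)] \cite[Theorem 10.3]{Perelman}, in the form given in \cite{Lu}, together with noncollapsing. There are $\delta\in(0,1/2)$ and $K_1$ such that, if $|\Rm|(\cdot,t)\le K_0+1$ on $B_{g(t)}(x,1)$, then $|\Rm|(x,\cdot)\le K_1$ on $[t,t+2\delta]$.
\end{enumerate}

\begin{lemma}\label{lem:locate}
There are $c_2$, $C_*$, and $t_*$ such that every $(m,t_0)$-comparison map with $m$ large and $t_0\ge t_*$ has the following properties, where $\varrho(t)=\sqrt{8\ell(t)}$.
\begin{enumerate}
\item[(a)] $\Phi(x,t)\in B_t(\varrho(t)+C_*)$ for $(x,t)\in\Omega_{q+1}$.
\item[(b)] $\rs(\cdot,t+s)\ge c_2$ on $B_{t+s}(e^{s/2}\varrho(t)-C_*)$ for $t\in[t_0+\delta/4,t_1]$ and $s\in[\delta/2,\delta]$.
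\item[(c)] $\rs(\Phi(x,t),t)\ge c_2$ for $(x,t)\in\Omega_{q+1}$ with $t\ge t_0+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The curve $\Phi(o_*,t)$ is defined on an interval ending at $t_1$. Its speed is at most one, because $\nabla f(o_*)=0$. Let $d(t)$ be its distance from $x_0$; then $d(t_1)\le\varrho_0+C$. Let $K$ be the locally Type I constant. By (P1), $d'\ge d/2-C_1$ whenever $|\Rm|\le K$ on $B_t(d+1)$, where $C_1=C_1(n,K)$. Put $\varrho_1=\max\{\varrho_0+C,2C_1\}+1$, and choose $t_*\ge2$ so that $|\Rm|\le K$ on $B_t(\varrho_1+2)$ for $t\ge t_*$. Then $d$ is increasing whenever it is near $\varrho_1$. Since $d(t_1)<\varrho_1$, we have $d<\varrho_1$ throughout.

The slice of $\Omega_q$ at time $t$ is $\{f\le\lambda\}$ with $\lambda=2\ell-2q\log\Lambda$. On it, $\Phi_t$ distorts lengths by a factor $1+O(\Lambda^{p-q})$. If $(x,t)\in\Omega_{q+1}$, then $\lambda\ge2\log\Lambda$ is large, so the slice contains a minimizing geodesic from $o_*$ to $x$. By \eqref{eq:growth}, its length is at most $\varrho(t)+C$. This proves (a).

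If $t\ge t_0+\delta/4$, the slice contains $B(o_*,\varrho(t)-C)$. Lifting paths, we see that its image contains $B_t(\varrho(t)-C)$ for a larger $C$, so $|\Rm|\le K_0+1$ on that ball. Put $\varrho'=\varrho(t)-C-2$. By (P2), $|\Rm|\le K_1$ on $B_t(\varrho'+1)\times[t,t+2\delta]$. Hence $\rs(\cdot,t+s)\ge c_2$ on $B_t(\varrho')$ for $s\in[\delta/2,\delta]$. By (P1), each boundary point of $B_t(\varrho')$ is at distance at least $e^{s/2}\varrho'-C$ from $x_0$ at time $t+s$. So $B_{t+s}(e^{s/2}\varrho'-C)\subset B_t(\varrho')$, which proves (b).

If $t\ge t_0+3$, then $e^\delta\ell(t-\delta)\ge(1+\delta/3)\ell(t)$. For large $m$ this gives $e^{\delta/2}\varrho(t-\delta)\ge\varrho(t)+2C_*$, and (c) follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\alpha=1/4$ for part (a), and $\alpha\in(\beta/2,1/2)$ for part (b). Enlarge $m_0$ so that Lemma \ref{lem:locate} applies and $m_0^{-\alpha}\le\min\{c_1,c_2\}$.

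Choose $s_0\ge t_*$ so that $\rs\ge c_1$ on $B_t(\sqrt{24m_0}+C_*)$ for $t\ge s_0$. By parts (a) and (c) of the lemma, every $(m_0,t_0)$-comparison map with $t_0\ge s_0$ satisfies \eqref{eq:room}. Starting from \eqref{eq:start} and decreasing $t_0$, we find that $(m_0,s_0)$ is attained. Define
\[
 s_{j+1}=s_j+\delta,\qquad \sqrt{m_{j+1}}=e^{\delta/2}\sqrt{m_j}-2C_*/\sqrt{2\delta}.
\]
If $m_0$ was chosen large enough, then $m_j\le m_{j+1}\le2m_j$ and $m_j\ge ce^{s_j}$.

We claim that each $(m_j,s_j)$ is attained. Suppose this holds for $j$, and apply Lemma \ref{lem:locate}(b) to an $(m_j,s_j)$-comparison map. It gives
\[
 \rs(\cdot,t)\ge c_2\quad\text{on }B_t\big(\sqrt{8m_{j+1}\theta}+C_*\big),\qquad\theta=t-s_{j+1}\in[0,t_1-s_{j+1}].
\]
Indeed, for $\theta\ge\delta/4$ take $s=\delta$ and use the definition of $m_{j+1}$. For $\theta\le\delta/4$ take $s=\delta/2$ and use $m_j(\theta+\delta/2)\ge m_{j+1}\theta+m_j\delta/4$. By Lemma \ref{lem:locate}(a), every $(m,s_{j+1})$-comparison map with $m_j\le m\le m_{j+1}$ therefore satisfies \eqref{eq:room}. An $(m_j,s_j)$-comparison map restricts to an $(m_j,s_{j+1})$-comparison map, since the change multiplies $\omega$ by $e^{m_j\delta}$ and changes $\Lambda$ by a factor of at most two. Starting from this restriction, we increase $m$ from $m_j$ to $m_{j+1}$. This proves the claim, and part (a) follows from \eqref{eq:slice}.

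Under the hypothesis of (b), $\rs\ge ce^{-\beta t/2}$ on all of $M$. Since $\alpha>\beta/2$ and $m_j\ge ce^{s_j}$, we can fix $j$ with $\rs\ge m_j^{-\alpha}$ on $M\times[s_j,s_j+3]$. Together with Lemma \ref{lem:locate}(c), this shows that every $(m,s_j)$-comparison map with $m\ge m_j$ satisfies \eqref{eq:room}. Hence $(m,s_j)$ is attained for all $m\ge m_j$, and $g$ is covered by $N$.
\end{proof}

\subsection{A remark on the general case}\label{ssec:remark}
At a locally Type I point, the only obstacle to rigidity is \eqref{eq:room} on the time interval $[t_0,t_0+3]$. It could fail if the boundary of the region of comparison ran into a very small region of high curvature, such as a Ricci-flat bubble at an orbifold point of a quotient of the model. Theorem \ref{thm:local}(b) shows that, in unnormalized terms, the curvature would then have to exceed $(1-s)^{-2+\epsilon}$ along a sequence of times, for every $\epsilon>0$. We do not know whether this is compatible with the doubly exponential convergence in part (a). The cases of singular shrinkers and of shrinkers with unbounded curvature also remain open.

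\end{document}
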